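\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\title{A short proof of the recursion for Szeg\"o coefficients\\ under Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Hamiltonian circle action with positive moment map on a polarized K\"ahler manifold
determines a sequence of equivariant Szeg\"o kernels. For real-analytic metrics, Paoletti
expressed the coefficients of their diagonal expansion recursively through the geometry of a
quotient. We give a short proof of this theorem, including the existence of the expansion.
The diagonal of the exact kernel is shown to satisfy an approximate linear differential
equation, which is solved by iteration. No parametrix and no off-diagonal asymptotics are needed.
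\end{abstract}

\section{Introduction}

This note concerns the diagonal expansion of the Szeg\"o kernels attached to a Hamiltonian
circle action on a polarized K\"ahler manifold.

For the trivial action with moment map $1$, this is the Tian--Yau--Zelditch expansion
\cite{tian}, \cite{catlin}, \cite{zelditch}, \cite{lu}, whose coefficients obey a quadratic
recursion due to Engli\v{s} \cite{englis} and Loi \cite{loi}. For any action with positive
moment map, Paoletti obtained the expansion in \cite{pao1} (see also \cite{dlm}, \cite{hhl})
and the corresponding recursion in Theorem 1.1 of \cite{pao2}. Our purpose is to prove the latter
theorem using Laplace's method, Cauchy's estimates, an interpolation inequality, and the
standard $L^2$ estimate for $\overline\partial$.

We first fix the setting. Let $M$ be a connected projective manifold of complex dimension $d$,
and let $A$ be a Hermitian holomorphic line bundle on $M$ with curvature $-2i\,\omega$, where
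$\omega$ is a real-analytic K\"ahler form. The unit circle bundle $\pi:X\to M$ of $A^\vee$ carries the
connection form $\alpha$, with $d\alpha=2\,\pi^*\omega$, and the volume form
$dV_X=(2\pi\,d!)^{-1}\alpha\wedge\pi^*\omega^d$. Let $\Pi$ be the orthogonal projector of $L^2(X)$
onto the Hardy space $H(X)=L^2(X)\cap\ker\overline\partial_b$.

Let the circle $\mathbf T^1$ act on $(M,2\omega)$ in a holomorphic and Hamiltonian manner, with
moment map $\Phi>0$ and a holomorphic, metric preserving linearization to $A$. The generator
$\xi$ of the induced action $\mu$ on $A^\vee$ satisfies $\alpha(\xi)=-\Phi$ on $X$.
Write $t\bullet x=\mu_{t^{-1}}(x)$, and say that a function $s$ has \emph{weight $k$} if
$s(t\bullet x)=t^ks(x)$. The elements of $H(X)$ of weight $k$ form a finite-dimensional space
$H_k^\mu(X)$ of smooth functions (\cite{pao1}, Lemma 2.1). If $(s_j)$ is an orthonormal basis of it,
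the orthogonal projector $\Pi^\mu_k$ onto this space has kernel
\[
\Pi_k^\mu(y,x)=\sum_j s_j(y)\,\overline{s_j(x)}.
\]

Assume that the generic stabilizer in $X$ is trivial. Let $X'\subseteq X$ be the open set where
$\mu$ is free, put $M'=\pi(X')$, and let $\kappa:X'\to N'$ be the quotient by $\mu$. The complex
structure of $\ker\alpha$ descends to $N'$, and $d(\alpha/\Phi)=2\,\kappa^*\eta$ defines a
real-analytic K\"ahler form $\eta$ (see Lemma \ref{lem:chart}). Put $dV_N=\eta^d/d!$.
We call a function on $X'$ \emph{invariant} if it is preserved both by $\mu$ and by the structure
circle action. Such a function, for instance $\Phi$, may be read on $M'$ or on $N'$.

For a real-analytic function $F$, let $\widetilde F(w,z)$ be its sesquiholomorphic extension:
it is holomorphic in $w$, antiholomorphic in $z$, and $\widetilde F(z,z)=F(z)$. If
$2\eta=i\,\partial\overline\partial\,\Xi$ on a small coordinate ball $V\subseteq N'$, the diastasis is
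\[
\mathcal D(z,w)=\Xi(z)+\Xi(w)-\widetilde\Xi(z,w)-\widetilde\Xi(w,z).
\]
For a fixed $g\in\mathcal C_0^\infty(V)$, Laplace's method (\cite{hor1}, Theorem 7.7.5) gives
\begin{equation}\label{eqn:laplace}
\mathcal I_{k,z}(g):=\Big(\frac k\pi\Big)^d\int_Ve^{-k\mathcal D(z,w)}g(w)\,dV_N(w)
\sim\sum_{r\ge0}k^{-r}R_r^N(g)(z),
\end{equation}
locally uniformly in $z\in V$. This defines the Engli\v{s} operators $R^N_r$ (\cite{englis}, Theorem 3).
They are intrinsic differential operators of order $\le 2r$ with real-analytic coefficients, and
$R_0^N=\mathrm{id}$, $R_1^N=\Delta_N-\varrho_N/2$. Here
$\Delta_N=\Xi^{\overline ba}\partial_a\partial_{\overline b}$, and
$\varrho_N=-\Delta_N\log\det(\Xi_{a\overline b})$ is the scalar curvature.

\begin{thm}\label{thm:main}
Suppose that $\omega$ is real-analytic, that $\Phi>0$, and that the generic stabilizer is trivial.
There are real-valued, real-analytic invariant functions $S_j^\mu$ such that
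\begin{equation}\label{eqn:expansion}
\Pi_k^\mu(x,x)\sim\Big(\frac k\pi\Big)^d\sum_{j\ge0}k^{-j}S_j^\mu(x)\qquad(k\to+\infty),
\end{equation}
locally uniformly on $X'$ with all derivatives. For nearby $n_0,n\in N'$ put
\[
Z_j(n_0,n)=\Phi(n)^{d+1}\sum_{a+b=j}\widetilde{S_a^\mu}(n_0,n)\,\widetilde{S_b^\mu}(n,n_0).
\]
Then $S_0^\mu=\Phi^{-(d+1)}$, and for every $j\ge0$
\begin{equation}\label{eqn:recursion}
S_{j+1}^\mu(n_0)=-\Phi(n_0)^{d+1}\sum_{l=1}^jS_l^\mu(n_0)\,S_{j+1-l}^\mu(n_0)
-\sum_{r=1}^{j+1}R_r^N\big(Z_{j+1-r}(n_0,\cdot)\big)(n_0).
\end{equation}
\end{thm}

A few more lines recover Corollary 1.1 and Theorem 1.3 of \cite{pao2}.

\begin{cor}\label{cor:first}
Under the same hypotheses,
$S_1^\mu=\Phi^{-(d+1)}\big[\tfrac12\varrho_N-(d+1)\,\Delta_N\log\Phi\big]$.
\end{cor}

\begin{cor}\label{cor:toeplitz}
Under the same hypotheses, let $f\in\mathcal C^\infty(M)$ be invariant and put
$T_k^\mu[f]=\Pi_k^\mu\,f\,\Pi_k^\mu$. For $x\in X'$ and $n_0=\kappa(x)$,
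\[
T_k^\mu[f](x,x)\sim\Big(\frac k\pi\Big)^d\sum_{j\ge0}k^{-j}\sum_{r+l=j}
R_r^N\big(f\,Z_l(n_0,\cdot)\big)(n_0).
\]
\end{cor}

In \cite{pao2}, as in \cite{englis} and \cite{loi}, the recursion comes from inserting an
off-diagonal expansion into the identity $\Pi_k^\mu\circ\Pi_k^\mu=\Pi_k^\mu$. That expansion is
the hard part. It is derived in \cite{pao2} from the Boutet de Monvel--Sj\"ostrand parametrix
\cite{bs} and complex stationary phase \cite{ms}. One could instead use the more elementary local
reproducing kernels of Berman, Berndtsson and Sj\"ostrand \cite{bbs}, in their orbifold form \cite{rt}.
These require a contour deformation, the Kuranishi change of variables, and a calculus of negligible
amplitudes. Other constructions of approximate kernels are given in \cite{hksx} and \cite{dhs}, while
\cite{lu} and \cite{liulu} work with the inverse of a Gram matrix of peak sections.

We omit this step altogether. Put $F_k(x)=(\pi/k)^d\,\Pi_k^\mu(x,x)$. Pairing the exact kernel with one
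peak function yields
\[
\big(\Phi^{d+1}+k^{-1}L_1+k^{-2}L_2+\cdots\big)F_k\sim1,
\]
where $L_r$ is a differential operator of order $\le r$. By Cauchy's estimates, each derivative of $F_k$ costs at
most a factor $\sqrt k$, so the equation can be solved by iteration. This gives
(\ref{eqn:expansion}) with analytic coefficients. The same pairing, with a holomorphic factor
inserted, gives (\ref{eqn:recursion}).

Several ingredients are borrowed. The coordinates of \S\ref{sct:chart} are those of \cite{brt}.
Peak functions and their correction by an $L^2$ estimate go back to Tian \cite{tian}; see also \S3 of
\cite{bbs}. Lemma \ref{lem:laplace} is related to the almost orthogonality lemmas of \cite{tian} and
\cite{ruan}, and its integration by parts is the mechanism behind the negligible amplitudes of
\cite{bbs}. For $\Phi=1$ the linear recursion (\ref{eqn:linear}) below is due to Charles
\cite{charles}. Hezari and Xu \cite{hx} deduce it, with a holomorphic test factor, from the
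construction in \cite{bbs}, and they also note the bound on the order of $L_r$. What appears to be
new is to derive the equation for $F_k$ itself, before any expansion is known, and to deduce the
expansion from it.

\section{Preliminaries}

\subsection{Local coordinates}\label{sct:chart}

From now on $W=\Phi^{d+1}$ and $R_r=R_r^N$.

\begin{lem}\label{lem:chart}
Every point of $N'$ is the center of a holomorphic coordinate ball $V$, with a real-analytic function
$\Xi:V\to\mathbb R$ and a real-analytic trivialization
$\kappa^{-1}(V)\cong\mathbf T^1\times V\ni(e^{i\vartheta},w)$ of the action $\bullet$, such that:
\begin{enumerate}
\item $2\eta=i\,\partial\overline\partial\,\Xi>0$, and $\Phi$ is real-analytic on $V$;
\item $dV_X=(2\pi)^{-1}\,W\,d\vartheta\wedge dV_N$;
\item over any open subset of $V$, the CR functions of weight $k$ are the functions
$e^{ik\vartheta-k\Xi(w)/2}\,u(w)$ with $u$ holomorphic.
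\end{enumerate}
\end{lem}

\begin{proof}
Local potentials of $\omega$ are real-analytic, hence so are the metric of $A$, the hypersurface $X$ and
the form $\alpha$. The $(1,0)$-part of $\xi$ is holomorphic, so $\Phi=-\alpha(\xi)$ is real-analytic too.

Near $x_0\in X'$, straighten this nonvanishing holomorphic field: there are holomorphic coordinates
$(\tau,w)$ on $A^\vee$ centered at $x_0$, with $\tau=\vartheta+it$, in which $-\xi=\partial_\vartheta$.
This field is tangent to $X$ but does not lie in the maximal complex subbundle $\ker\alpha$ of $TX$.
Hence $\partial_t$ is transverse to $X$, and $X$ is locally a graph $t=\Xi(w)/2$ with $\Xi$ real-analytic.
As $x_0$ has trivial stabilizer, a small piece of the slice $\vartheta=0$ meets each orbit at most once.
This gives the trivialization.

The functions $w_a$ and $e^{i\tau}=e^{i\vartheta-\Xi/2}$ are CR near $x_0$, hence on all of
$\kappa^{-1}(V)$ by equivariance. So $w$ is a holomorphic chart for the structure induced on $N'$,
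and 3.\ follows on dividing by $e^{ik\tau}$.

The restriction to $X$ of $2i\,\partial(t-\Xi/2)$ is
$\beta=d\vartheta+\frac i2(\overline\partial\Xi-\partial\Xi)$. It vanishes on $\ker\alpha$ and equals $1$ on
$\partial_\vartheta$, so $\beta=\alpha/\Phi$. Now $d\beta=i\,\partial\overline\partial\,\Xi$, and $d\beta$
agrees with $2\,\pi^*\omega/\Phi$ on $\ker\alpha$. This proves 1. Finally, 2.\ follows from
$\alpha\wedge(d\alpha)^d=\Phi^{d+1}\beta\wedge(d\beta)^d$.
\end{proof}

In particular, $\pi$ and $\kappa$ are real-analytic submersions, so an invariant function is
real-analytic on $N'$ exactly when it is so on $M'$.

Make a linear change of coordinates and shrink $V$, so that $\widetilde\Xi$ is defined on $V\times V$ and the
matrix $(\widetilde\Xi_{a\overline b})$ of its mixed derivatives stays within $1/10$ of the identity in
operator norm. With $w^t=z+t(w-z)$, the fundamental theorem of calculus gives
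\begin{align*}
\mathcal D(z,w)&=\sum_{a,b}(w_a-z_a)\overline{(w_b-z_b)}\int_0^1\!\!\int_0^1
\widetilde\Xi_{a\overline b}(w^t,w^{t'})\,dt\,dt',\\
\partial_{\overline w_b}\mathcal D(z,w)&=\sum_a(w_a-z_a)\int_0^1\widetilde\Xi_{a\overline b}(w^t,w)\,dt .
\end{align*}
The matrix in the second line is invertible. Hence, for suitable $c_{ab}\in\mathcal C^\infty(V\times V)$,
\begin{equation}\label{eqn:diastasis}
\tfrac9{10}|w-z|^2\le\mathcal D(z,w)\le\tfrac{11}{10}|w-z|^2,\qquad
w_a-z_a=\sum_bc_{ab}\,\partial_{\overline w_b}\mathcal D .
\end{equation}
All estimates below are for large $k$, and are uniform for $z$ in compact subsets of $V$.

\subsection{A priori bounds}

For $z\in V$ let $x_z=(1,z)\in\kappa^{-1}(V)$, and put
\[
\psi_z(e^{i\vartheta},w)=\exp\Big(i\vartheta+\widetilde\Xi(w,z)-\tfrac12\Xi(w)-\tfrac12\Xi(z)\Big).
\]
Then $\psi_z(x_z)=1$ and $|\psi_z|^2=e^{-\mathcal D(z,w)}$. By Lemma \ref{lem:chart}, the CR
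functions of weight $k$ are the products $h(w)\,\psi_z^k$ with $h$ holomorphic.

Recall that $F_k(z)=(\pi/k)^d\,\Pi_k^\mu(x_z,x_z)$. Writing $s_j=e^{ik\vartheta-k\Xi/2}u_j$, we see that
$F_k$ has the sesquiholomorphic extension
$\widetilde F_k(w,z)=(\pi/k)^de^{-k\widetilde\Xi(w,z)}\sum_ju_j(w)\overline{u_j(z)}$ to $V\times V$, and that
\begin{equation}\label{eqn:kernel}
\Pi_k^\mu(y,x_z)=(k/\pi)^d\,\psi_z(y)^k\,\widetilde F_k(w,z),\qquad y=(e^{i\vartheta},w).
\end{equation}

Suppose that $s\in L^2(X)$ has weight $k$ and is CR over the ball $|w-z|<k^{-1/2}$. On that ball
$s=h\,\psi_z^k$ and $k\mathcal D\le 11/10$, so the sub-mean value inequality for $|h|^2$ gives
\begin{equation}\label{eqn:submean}
|s(x_z)|^2\le C\,k^d\,\|s\|^2 .
\end{equation}
For $s=\Pi_k^\mu(\cdot,x_z)$ we have $\|s\|^2=s(x_z)$, whence $F_k\le C$. After shrinking $V$, this holds
on all of $V$. By (\ref{eqn:kernel}) and the Cauchy--Schwarz inequality,
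\begin{equation}\label{eqn:growth}
|\widetilde F_k(w,z)|\le C\,e^{k\mathcal D(z,w)/2}\qquad(w,z\in V).
\end{equation}

Let $\mathcal A^\sigma$ be the space of sequences $(G_k)$ of smooth functions on $V$ whose
derivatives of order $l$ are locally uniformly $O(k^{\sigma+l/2})$, for every $l\ge0$. By
(\ref{eqn:growth}), $\widetilde F_k$ is uniformly bounded when both arguments lie within $k^{-1/2}$ of
the same point. Cauchy's estimates therefore give
\begin{equation}\label{eqn:class}
(F_k)\in\mathcal A^0 .
\end{equation}

The only global estimate we need is the following well-known one.

\begin{lem}\label{lem:dbar}
There is $C>0$ such that $\|s-\Pi s\|\le C\,\|\overline\partial_bs\|$ for all $s\in\mathcal C^\infty(X)$.
\end{lem}

\begin{proof}
Decompose $s$ into Fourier modes for the structure action of $X\to M$. The $l$-th mode is a section of
$A^{\otimes l}$, on which $\overline\partial_b$ acts as $\overline\partial$ and $\Pi$ as the projector onto
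holomorphic sections. So we need a positive lower bound, independent of $l\in\mathbb Z$, for the nonzero
eigenvalues of $\overline\partial^*\overline\partial$ on sections of $A^{\otimes l}$. For large $|l|$, the
Bochner--Kodaira inequality gives the bound $c\,|l|$ with $c>0$: apply it to $(0,1)$-forms if $l>0$ and to
sections if $l<0$ (see \cite{mm}, \S\S1.4--1.5). For each of the finitely many other $l$, the spectrum is discrete.
\end{proof}

\subsection{Laplace integrals with a holomorphic factor}

We next show that (\ref{eqn:laplace}) tolerates a holomorphic factor which depends on $k$ and grows as in
(\ref{eqn:growth}). Below, $\gamma$ is a multi-index and $\partial^\gamma$ is a holomorphic derivative.

\begin{lem}\label{lem:laplace}
Let $g\in\mathcal C_0^\infty(V)$, and let $h$ be holomorphic on $V$. Then
\begin{equation}\label{eqn:order}
R_r(hg)(z)=\sum_{|\gamma|\le r}\frac1{\gamma!}\,R_r\big((\cdot-z)^\gamma g\big)(z)\;\partial^\gamma h(z).
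\end{equation}
If $|h|\le e^{k\mathcal D(z,\cdot)/2}$ on $V$, then for every $p\ge1$
\begin{equation}\label{eqn:uniform}
\mathcal I_{k,z}(hg)=\sum_{r<p}k^{-r}R_r(hg)(z)+O(k^{-p/2}),
\end{equation}
with a constant independent of $h$.
\end{lem}

\begin{proof}
By (\ref{eqn:diastasis}),
$(w_a-z_a)\,e^{-k\mathcal D}=-k^{-1}\sum_bc_{ab}\,\partial_{\overline w_b}e^{-k\mathcal D}$.
Integrate by parts $|\gamma|$ times. No derivative falls on a holomorphic factor, so
\begin{equation}\label{eqn:parts}
\mathcal I_{k,z}\big((\cdot-z)^\gamma u\,g\big)=k^{-|\gamma|}\,\mathcal I_{k,z}\big(u\,g_\gamma(z,\cdot)\big)
\end{equation}
for every holomorphic $u$. Here $g_\gamma$ is smooth, is supported in $V\times\operatorname{supp}g$, and does not
depend on $k$ or $u$. For $u=1$ the right-hand side is $O(k^{-|\gamma|})$. Comparison with
(\ref{eqn:laplace}) shows that $R_r((\cdot-z)^\gamma g)(z)=0$ if $r<|\gamma|$. Since $R_r$ is a differential
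operator, (\ref{eqn:order}) follows by Taylor expanding $h$ at $z$.

Now let $|h|\le e^{k\mathcal D(z,\cdot)/2}$. For $w$ in a compact subset of $V$, Cauchy's estimates on the ball
of radius $k^{-1/2}$ about $w$ give
\begin{equation}\label{eqn:cauchy}
|\partial^\gamma h(w)|\le C\,k^{|\gamma|/2}\,e^{\frac{11}{20}(\sqrt k\,|w-z|+1)^2}
\le C'\,k^{|\gamma|/2}\,e^{\frac23k|w-z|^2}.
\end{equation}
Let $P$ be the Taylor polynomial of $h$ at $z$ of degree $p-1$. Then
\[
h(w)=P(w)+\sum_{|\gamma|=p}(w-z)^\gamma h_\gamma(w),\qquad
h_\gamma(w)=\frac p{\gamma!}\int_0^1(1-t)^{p-1}(\partial^\gamma h)(w^t)\,dt .
\]
Each $h_\gamma$ is holomorphic and obeys the final bound in (\ref{eqn:cauchy}). By (\ref{eqn:parts}) and
(\ref{eqn:diastasis}), the contribution of $h-P$ to $\mathcal I_{k,z}(hg)$ is therefore at most
\[
C\,k^{-p}\,k^{p/2}\,k^d\int_{\mathbb C^d}e^{-(\frac9{10}-\frac23)k|w-z|^2}\,dw=O(k^{-p/2}).
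\]
The coefficients of $P$ are $O(k^{p/2})$ by (\ref{eqn:cauchy}). Applying (\ref{eqn:laplace}) to each
monomial times $g$, we get
\[
\mathcal I_{k,z}(Pg)=\sum_{r<p}k^{-r}R_r(Pg)(z)+O(k^{p/2-p}).
\]
Finally, $R_r(Pg)(z)=R_r(hg)(z)$ for $r<p$, by (\ref{eqn:order}).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
For $v$ holomorphic on $V$, define
\[
L_r^vF(z)=\sum_{|\gamma|\le r}\frac1{\gamma!}\,R_r\big((\cdot-z)^\gamma\,W\,\overline v\big)(z)\;\partial^\gamma F(z),
\qquad L_r=L_r^1 .
\]
This is a differential operator of order $\le r$ with real-analytic coefficients, and $L_0$ is multiplication by
$W$. If $F$ is real-analytic, then $F$ and $\widetilde F(\cdot,z)$ have the same holomorphic derivatives at $z$.
As $R_r$ is local, (\ref{eqn:order}) gives
\begin{equation}\label{eqn:L}
L_r^vF(z)=R_r\big(W\,\overline v\,\widetilde F(\cdot,z)\big)(z).
\end{equation}

\medskip\noindent\emph{Step 1: the equation for $F_k$.}
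Let $z$ range over a compact set $Q\subset V$, and choose a real $\chi\in\mathcal C_0^\infty(V)$ equal to $1$
near $Q$. The function $s=\chi\,v\,\psi_z^k$, extended by zero, is smooth on $X$ and has weight $k$. Since $\Pi$
commutes with the action, $\Pi s=\Pi_k^\mu s$.

By (\ref{eqn:diastasis}), $\overline\partial_bs=v\,\psi_z^k\,\overline\partial_b\chi$ is $O(e^{-ck})$ for some
$c>0$. Hence $\|s-\Pi_k^\mu s\|=O(e^{-ck})$ by Lemma \ref{lem:dbar}. The difference $s-\Pi_k^\mu s$ is CR over a
fixed neighborhood of $Q$, so (\ref{eqn:submean}) yields
\begin{equation}\label{eqn:test}
\Pi_k^\mu\big(\chi\,v\,\psi_z^k\big)(x_z)=v(z)+O(k^{-\infty}).
\end{equation}
By (\ref{eqn:kernel}) and Lemma \ref{lem:chart}, the complex conjugate of the left-hand side is
\[
\int_X\Pi_k^\mu(y,x_z)\,\overline{s(y)}\,dV_X(y)=\mathcal I_{k,z}\big(\widetilde F_k(\cdot,z)\,\chi\,W\,\overline v\big).
\]
In view of (\ref{eqn:growth}), we may apply (\ref{eqn:uniform}) with $h=\widetilde F_k(\cdot,z)/C$ and
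$g=\chi W\overline v$. Using (\ref{eqn:L}), we obtain for every $p\ge1$
\begin{equation}\label{eqn:key}
\sum_{r<p}k^{-r}L_r^vF_k=\overline v+O(k^{-p/2}),
\end{equation}
locally uniformly on $V$.

\medskip\noindent\emph{Step 2: the expansion.}
Define real-analytic functions on $V$ by
\begin{equation}\label{eqn:linear}
S_0=W^{-1},\qquad S_j=-W^{-1}\sum_{r=1}^jL_rS_{j-r}\quad(j\ge1).
\end{equation}
Thus $\sum_jk^{-j}S_j$ is the formal solution of (\ref{eqn:key}) for $v=1$. Fix $p$ and put
\[
G_k=F_k-\sum_{j<p}k^{-j}S_j,\qquad E_k=\sum_{r<p}k^{-r}L_rG_k .
\]
The operator $k^{-r}L_r$ maps $\mathcal A^\sigma$ into $\mathcal A^{\sigma-r/2}$. By (\ref{eqn:class}), both
$(G_k)$ and $(E_k)$ therefore lie in $\mathcal A^0$. Moreover $E_k=O(k^{-p/2})$ locally uniformly, by
(\ref{eqn:key}) and (\ref{eqn:linear}).

On the closed unit ball we have the Landau--Kolmogorov inequality
$\|u\|_{\mathcal C^l}^2\le C_l\,\|u\|_{\mathcal C^0}\|u\|_{\mathcal C^{2l}}$ (\cite{hor2}, Appendix A).
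Applied to $u(\zeta)=E_k(z+\zeta/\sqrt k)$, it shows that $(E_k)\in\mathcal A^{-p/4}$. Now
\[
G_k=W^{-1}\Big(E_k-\sum_{1\le r<p}k^{-r}L_rG_k\Big),
\]
so $(G_k)\in\mathcal A^\sigma$ implies $(G_k)\in\mathcal A^{\max(\sigma-1/2,\,-p/4)}$. Starting from $\sigma=0$,
we reach $(G_k)\in\mathcal A^{-p/4}$ in finitely many steps.

Given $q\ge1$ and $l\ge0$, take $p\ge4q+2l$. Then $F_k-\sum_{j<q}k^{-j}S_j$ is $O(k^{-q})$ in $\mathcal C^l$ on
compact subsets of $V$. This is (\ref{eqn:expansion}) over $V$. The coefficients of an asymptotic expansion are unique, and
each $F_k$ is real and invariant. Hence the $S_j$ patch together to real-valued invariant functions $S_j^\mu$.

\medskip\noindent\emph{Step 3: the recursion.}
Insert the expansion of $F_k$, which holds with all derivatives, in (\ref{eqn:key}) with $p>2l$. The coefficient of
$k^{-l}$ gives
\[
\sum_{r+b=l}L_r^vS_b=\delta_{l0}\,\overline v
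\]
for every holomorphic $v$. Fix $n_0$ and $j$, and take $V\ni n_0$ so small that
$\widetilde S_0,\dots,\widetilde S_j$ are defined on $V\times V$. For $a\le j$ choose
$v=\widetilde S_a(\cdot,n_0)$. As $S_a$ is real, $\overline v=\widetilde S_a(n_0,\cdot)$. By (\ref{eqn:L}),
\[
\sum_{r+b=l}R_r\big(W\,\widetilde S_a(n_0,\cdot)\,\widetilde S_b(\cdot,n_0)\big)(n_0)=\delta_{l0}\,S_a(n_0).
\]
Summing over $a+l=j$, we find
\begin{equation}\label{eqn:quadratic}
\sum_{r=0}^jR_r\big(Z_{j-r}(n_0,\cdot)\big)(n_0)=S_j(n_0)\qquad(j\ge0).
\end{equation}
Write this with $j+1$ in place of $j$. Since $WS_0=1$, the term with $r=0$ is
\[
Z_{j+1}(n_0,n_0)=2\,S_{j+1}(n_0)+W(n_0)\sum_{l=1}^jS_l(n_0)\,S_{j+1-l}(n_0).
\]
Solving for $S_{j+1}(n_0)$ gives (\ref{eqn:recursion}).
\end{proof}

\section{Proof of Corollary \ref{cor:first}}

\begin{proof}
By (\ref{eqn:linear}) and (\ref{eqn:L}), $W(z)\,S_1(z)=-R_1\big(W/\widetilde W(\cdot,z)\big)(z)$.
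At $z$, the function $W/\widetilde W(\cdot,z)$ equals $1$, and its derivative $\partial_a\partial_{\overline b}$ equals
$W_{a\overline b}/W-W_aW_{\overline b}/W^2=\partial_a\partial_{\overline b}\log W$. Hence
$WS_1=\varrho_N/2-\Delta_N\log W$.
\end{proof}

\section{Proof of Corollary \ref{cor:toeplitz}}

\begin{proof}
Fix $p$, let $z=n_0$, and take $V$ so small that $v_k=\sum_{a<p}k^{-a}\widetilde S_a(\cdot,z)$ is defined on it.
With $\chi$ as in Step 1, put
\[
e_k=(\pi/k)^{d/2}\,\Pi_k^\mu(\cdot,x_z),\qquad e_k'=(k/\pi)^{d/2}\,\chi\,v_k\,\psi_z^k .
\]
On the support of $\chi$ we have $W|v_k|^2=\sum_{l<p}k^{-l}Z_l(z,\cdot)+O(k^{-p})$. Each of the three numbers
\[
\|e_k\|^2=F_k(z),\qquad\langle e_k',e_k\rangle,\qquad\|e_k'\|^2=\mathcal I_{k,z}\big(\chi^2\,W\,|v_k|^2\big)
\]
equals $\sum_{j<p}k^{-j}S_j(z)+O(k^{-p})$: the first by (\ref{eqn:expansion}), the second by
(\ref{eqn:test}), and the third by (\ref{eqn:laplace}) and (\ref{eqn:quadratic}). Hence
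$\|e_k-e_k'\|=O(k^{-p/2})$, and
\[
\Big(\frac\pi k\Big)^dT_k^\mu[f](x,x)=\int_Xf\,|e_k|^2\,dV_X
=\sum_{l<p}k^{-l}\,\mathcal I_{k,z}\big(\chi^2f\,Z_l(z,\cdot)\big)+O(k^{-p/2}).
\]
Since $p$ is arbitrary, (\ref{eqn:laplace}) gives the claim.
\end{proof}

\end{document}
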